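# Prefix codes, periodic orbits, and the entropy of symbolic extensions with an embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burguet and Downarowicz determined the entropy functions of those symbolic extensions of a zero-dimensional system which admit an equivariant measurable selector over the aperiodic points and over prescribed periodic points. They are the affine superenvelopes lying above a threshold given by the local growth of the prescribed orbits. We give a short, self-contained proof of this theorem. One counting lemma, combined with Kraft's inequality, provides the codes for both kinds of points. The Symbolic Extension Entropy Theorem of Boyle and Downarowicz is not assumed, and its zero-dimensional case is obtained along the way.

## 1 Introduction

We begin with the object to be studied. Throughout, $T$ is a homeomorphism of a compact zero-dimensional metric space $X$. For each $n\ge1$ we fix a finite invariant set $\mathsf{Per}^*_n$ of points of minimal period $n$, and we put $\mathsf{Per}^*=\bigcup_n\mathsf{Per}^*_n$.

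**Definition 1.1.** A *symbolic extension* of $(X,T)$ is a topological factor map $\pi:(Y,S)\to(X,T)$, where $Y$ is a two-sided subshift over a finite alphabet. A *selector* is a map $\psi$ from an invariant subset of $X$ to $Y$ with $\pi\psi=\mathsf{Id}$ and $\psi T=S\psi$. The extension has a *partial embedding* if it admits a measurable selector whose domain contains $\mathsf{Per}^*$ and has full measure for every nonatomic invariant measure.

When all periodic points are selected, such extensions correspond to *uniform generators*, that is, finite measurable partitions whose symmetric cylinders shrink uniformly to points [BuD, Theorem 1.2].

Let $\mathcal M=\mathcal M_T(X)$ be the set of invariant probability measures, with the weak-star topology. Entropy is denoted by $h$, and logarithms are to base 2. The *extension entropy function* of $\pi$ is
$$h^\pi(\mu)=\sup\{h(\nu):\nu\in\mathcal M_S(Y),\ \pi\nu=\mu\}.$$

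Fix a refining sequence of clopen partitions $\mathcal P_0=\{X\},\mathcal P_1,\mathcal P_2,\dots$ with diameters tending to zero. The functions $h_k(\mu)=h_\mu(T,\mathcal P_k)$ increase to $h$. An *affine superenvelope* is a real affine function $E$ on $\mathcal M$ such that $E-h_k$ is nonnegative and upper semicontinuous for every $k\geq1$.

The *period tail structure* is defined by
$$\mathfrak P_k(x)=\tfrac1n\log\#\{x'\in\mathsf{Per}^*_n: x' \text{ and } x \text{ have the same }\mathcal P_k\text{-name}\}\qquad(x\in\mathsf{Per}^*_n),$$
by $\mathfrak P_k=0$ outside $\mathsf{Per}^*$, and by $\mathfrak P_k(\mu)=\int\mathfrak P_k\,d\mu$ on measures. Let $\widetilde{\mathfrak P}_k$ be its upper semicontinuous envelope on $\mathcal M$. These envelopes decrease, and we set
$$u_1=\lim_k\widetilde{\mathfrak P}_k.$$

**Theorem 1.2** (Burguet and Downarowicz [BuD, Theorem 5.5]). *For $E:\mathcal M\to[0,\infty)$ the following are equivalent:*

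1. *$E=h^\pi$ for some symbolic extension $\pi$ with partial embedding;*
2. *$E$ is an affine superenvelope and $E\ge h+u_1$.*

Without the embedding and the condition on $u_1$, this is the Symbolic Extension Entropy Theorem [BD]. Extensions with an embedding first appeared in [Bu1], for asymptotically expansive systems.

The only proof of (2)$\Rightarrow$(1) known to us is the original one, which has four parts.

- The "oracle" construction of [BD], with the marker coding of [Se2], is refined to give an embedding of aperiodic systems.
- An aperiodic principal extension is produced by four successive marker algorithms.
- An "enhanced" system is formed by freely concatenating periodic orbits. It is related to $X$ through a theorem on finitary extensions [Se1] and Hall's marriage theorem.
- The superenvelopes of the enhanced system are analysed by means of repair functions.

We use none of these results. From $E$ we obtain continuous functions $f_k$ which prescribe how many bits should remain unused once the $\mathcal P_k$-name has been recorded. Lemma 2.4(a) shows that the $\mathcal P_{k+1}$-name fits into the bits used next. Lemma 2.4(b), which has the same proof, shows that the unused bits suffice to identify a selected point of large period. This replaces the last two parts above. The second part is replaced by a single greedy construction (Lemma 3.2). Finally, each code word tells the decoder how many bits remain unused and where the next marker lies. Hence the markers need not be nested or balanced, and no separate coding theorem for them is needed.

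Section 3 treats the aperiodic points and also recovers [BuD, Theorem 3.1], including its $\bar{\mathsf d}$-estimate. Section 4 adds the periodic points, and Section 5 proves (1)$\Rightarrow$(2). The outside tools are the Hahn–Banach theorem, Kraft's inequality and textbook facts about entropy.

**Remark 1.3.** The selector we construct is Borel, and it is defined at every aperiodic point and on $\mathsf{Per}^*$. For the converse we use a selector on $\mathsf{Per}^*$ only. So the precise meaning of "measurable" in Definition 1.1 is immaterial.

**Remark 1.4.** Several ingredients are borrowed.

- Functions as in Lemma 2.3 come from [BD]; see also [Do, Section 9.2].
- Lemmas 2.1 and 2.4(a) are Misiurewicz's argument for the variational principle [Mi], in conditional form (compare [LW]).
- The greedy choice of markers is Krieger's [Kr], [Bo].
- Fixed and free positions organized by prefixes, periodic markers for odometers, and an extra row marking the period all appear in [BuD].
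- We claim no novelty for Section 5. Its first half is from [BD], and a separate proof of the inequality $h^\pi\ge h+u_1$ is given in [Bu2, Appendix B].

## 2 Preliminaries

For a function $f$ and a finite interval $I\subset\mathbb Z$ we write $\mu(f)=\int f\,d\mu$, $\Sigma_If=\sum_{t\in I}f\circ T^t$ and $\Sigma_nf=\Sigma_{[0,n)}f$. The norm $\|f\|$ is the supremum norm.

### 2.1 Conditional entropy

Let $\mathcal P,\mathcal Q$ be finite clopen partitions of a topological dynamical system, and write $\mathcal P^n=\bigvee_{t=0}^{n-1}T^{-t}\mathcal P$. For invariant $\mu$, subadditivity gives
$$h_\mu(T,\mathcal Q\vee\mathcal P)-h_\mu(T,\mathcal P)=\inf_m\tfrac1mH_\mu(\mathcal Q^m|\mathcal P^m).\tag{2.1}$$
This difference is therefore nonnegative and upper semicontinuous in $\mu$, as well as affine. Recall that $\rho\mapsto H_\rho(\mathcal Q|\mathcal P)$ is continuous and concave on all probability measures.

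**Lemma 2.1.** *Let $\rho$ be any probability measure and let $\bar\rho=\frac1n\sum_{t=0}^{n-1}T^t\rho$. For every $m\geq 1$,*
$$\tfrac1nH_\rho(\mathcal Q^n|\mathcal P^n)\le\tfrac1mH_{\bar\rho}(\mathcal Q^m|\mathcal P^m)+\tfrac{2m}n\log\#\mathcal Q.$$

*Proof.* Fix a residue $s$ modulo $m$. The intervals $[t,t+m)\subset[0,n)$ with $t\equiv s$ cover all but at most $2m$ points of $[0,n)$. Hence
$$H_\rho(\mathcal Q^n|\mathcal P^n)\le\sum_{0\le t<n,\ t\equiv s}H_{T^t\rho}(\mathcal Q^m|\mathcal P^m)+2m\log\#\mathcal Q.$$
Sum over $s$, use concavity, and divide by $mn$. ∎

### 2.2 Superenvelopes and continuous functions

**Lemma 2.2.** *Let $\varphi<\chi$ be real functions on $\mathcal M$, with $\varphi$ affine and upper semicontinuous and $\chi$ lower semicontinuous. Then some locally constant $f:X\to\mathbb R$ satisfies $\varphi(\mu)<\mu(f)<\chi(\mu)$ for all $\mu\in\mathcal M$.*

*Proof.* The set $\{(\mu,t):t\le\varphi(\mu)\}$ is closed and convex in $C(X)^*\times\mathbb R$. By Hahn–Banach, it is strictly separated from any nonempty compact convex set $K\subset\mathcal M\times\mathbb R$ lying strictly above the graph of $\varphi$. The separating hyperplane is not vertical, since $K$ lies over $\mathcal M$. Thus there is $f\in C(X)$ with $\mu(f)>\varphi(\mu)$ on $\mathcal M$ and $\mu(f)<t$ for $(\mu,t)\in K$.

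Apply this first to the singletons $\{(\mu,\chi(\mu))\}$. By compactness we obtain $g_1,\dots,g_r\in C(X)$ with $\varphi(\mu)<\min_i\mu(g_i)<\chi(\mu)$ for all $\mu$. Apply it again to the convex hull of the graphs of the functions $\mu\mapsto\mu(g_i)$. This hull is compact, and it lies strictly above the graph of $\varphi$ because $\varphi$ is affine. We get a continuous $f$ satisfying the two required inequalities.

Both inequalities hold with a uniform margin, by semicontinuity. So $f$ can be replaced by a locally constant approximation. ∎

**Lemma 2.3.** *Let $E$ be an affine superenvelope. There are locally constant functions $f_0,f_1,\dots$ on $X$, with $f_0$ equal to a positive integer $C$, such that for all $\mu\in\mathcal M$*
$$\mu(f_k)>E(\mu)-h_k(\mu)\qquad(k\ge0),\tag{2.2}$$
$$\mu(f_{k-1}-f_k)>h_k(\mu)-h_{k-1}(\mu)\qquad(k\ge1),\tag{2.3}$$
$$\lim_k\mu(f_k)=E(\mu)-h(\mu).\tag{2.4}$$

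*Proof.* The function $E=(E-h_1)+h_1$ is upper semicontinuous, hence bounded. Choose an integer $C>\max E$. With a metric $\operatorname{dist}$ on $\mathcal M$, put
$$b_k(\mu)=\tfrac1k+\max_{\xi\in\mathcal M}\big[(E-h_k)(\xi)-k\operatorname{dist}(\mu,\xi)\big].$$
Then $b_k$ is continuous and $b_k>E-h_k$. For each $j$, upper semicontinuity of $E-h_j$ gives $\limsup_kb_k\le E-h_j$. Thus $b_k\to E-h$ pointwise.

Given $f_{k-1}$, obtain $f_k$ from Lemma 2.2 with
$$\varphi=E-h_k,\qquad\chi(\mu)=\min\{b_k(\mu),\ \mu(f_{k-1})-(h_k-h_{k-1})(\mu)\}.$$
Here $\chi$ is lower semicontinuous by (2.1), and $\chi>\varphi$ by (2.2) for $k-1$. ∎

### 2.3 Counting names and periodic points

**Lemma 2.4.** *Let $k\ge0$ and $f\in C(X)$. In each of the cases below there is $\delta>0$ such that, for all large $n$,*
$$\sum_{x\in A}2^{-\Sigma_nf(x)}\le2^{-\delta n}$$
*for every set $A$ of the indicated kind contained in a single atom of $\mathcal P_k^n$.*

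**(a)** *$\mu(f)>h_{k+1}(\mu)-h_k(\mu)$ for all $\mu\in\mathcal M$, and $A$ meets each atom of $\mathcal P_{k+1}^n$ at most once.*

**(b)** *$\mu(f)>h(\mu)-h_k(\mu)+u_1(\mu)$ for all $\mu\in\mathcal M$, and $A\subset\mathsf{Per}_n^*$.*

*Proof.* Suppose not. Then there are $n_i\to\infty$ and admissible sets $A_i$ whose sums $s_i$ satisfy $\liminf\frac1{n_i}\log s_i\ge0$. Let $\rho_i$ give mass $2^{-\Sigma_{n_i}f(x)}/s_i$ to each $x\in A_i$, and let $\bar\rho_i=\frac1{n_i}\sum_{t=0}^{n_i-1}T^t\rho_i$. The Shannon entropy of $\rho_i$ is
$$H(\rho_i)=\log s_i+n_i\bar\rho_i(f).$$
After passing to a subsequence, $\bar\rho_i\to\mu\in\mathcal M$, and so
$$\mu(f)\le\liminf_i\tfrac1{n_i}H(\rho_i).\tag{2.5}$$
Since $\rho_i$ is carried by one atom of $\mathcal P_k^{n_i}$, Lemma 2.1 and (2.1) give, for every $j>k$,
$$\limsup_i\tfrac1{n_i}H_{\rho_i}(\mathcal P_j^{n_i})\le\inf_m\tfrac1mH_\mu(\mathcal P_j^m|\mathcal P_k^m)=h_j(\mu)-h_k(\mu).\tag{2.6}$$

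In case (a), $H(\rho_i)=H_{\rho_i}(\mathcal P_{k+1}^{n_i})$. So (2.5) and (2.6) contradict the hypothesis.

In case (b), $\bar\rho_i$ is invariant, and the atom of $\mathcal P_j^{n_i}$ containing $x\in A_i$ has at most $2^{n_i\mathfrak P_j(x)}$ points of $A_i$. As $\mathfrak P_j$ is constant on orbits,
$$H(\rho_i)\le H_{\rho_i}(\mathcal P_j^{n_i})+n_i\mathfrak P_j(\bar\rho_i).$$
Hence $\mu(f)\le h_j(\mu)-h_k(\mu)+\widetilde{\mathfrak P}_j(\mu)$. Letting $j\to\infty$ contradicts the hypothesis again. ∎

We will combine this with *Kraft's inequality* [CT, Theorem 5.2.1]: if positive integers $\ell_1,\dots,\ell_r$ satisfy $\sum_i2^{-\ell_i}\le1$, then there are binary words of these lengths none of which is a prefix of another.

## 3 Symbolic extensions with an embedding of the aperiodic points

In this section $X$ is allowed to have periodic points, but we do not yet try to embed them.

**Theorem 3.1.** *For every affine superenvelope $E$ there is a symbolic extension $\pi$ with $h^\pi=E$ and with a Borel selector on the set of all aperiodic points. If $X$ has no periodic points, one can also arrange that the invariant lifts of each $\mu\in\mathcal M$ form a set of $\bar{\mathsf d}$-diameter at most $E(\mu)-h(\mu)$.*

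Here $\bar{\mathsf d}(\nu,\nu')$ is the least probability of the event $\{y_0\ne y_0'\}$ among joinings of $\nu$ and $\nu'$. The proof occupies the rest of the section.

### 3.1 Markers in the presence of periodic points

We identify subsets of $\mathbb Z$ with elements of the shift $\{0,1\}^{\mathbb Z}$. The *blocks* of a set $M\subset\mathbb Z$ are the intervals $[a,b)$ between its consecutive elements.

**Lemma 3.2.** *For every $N\ge1$ there is a closed invariant set $Z\subset X\times\{0,1\}^{\mathbb Z}$ with the following properties.*

**(A)** *If $(x,M)\in Z$, the blocks of $M$ cover $\mathbb Z$ and have lengths in $[N,2N)$.*

**(B)** *For each $n\ge N$ there is an $n$-periodic set $M\ni0$ with $X\times\{M\}\subset Z$.*

**(C)** *There is a Borel equivariant map $x\mapsto(x,M(x))\in Z$ on the aperiodic points.*

**(D)** *For each ergodic measure on $Z$, either $M$ is almost surely periodic, or $M$ is almost surely a Borel function of $x$.*

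*Proof.* For $r\ge N$, consider the clopen set of those $x$ for which $x$ and $T^{r!}x$ lie in different atoms of $\mathcal P_r$. It contains no point of period less than $r$. It is therefore covered by finitely many clopen sets $V$ with $V\cap T^tV=\emptyset$ for $0<|t|<r$.

List these sets, for $r=N,N+1,\dots$ in turn, as $V_1,V_2,\dots$ (empty sets are allowed). Let $r_1\le r_2\le\cdots\to\infty$ be the corresponding values of $r$. Define
$$U_j=V_j\setminus\bigcup_{i<j}\bigcup_{|t|<r_j}T^tU_i,\qquad U=\bigcup_jU_j,\qquad G(x)=\{t:T^tx\in U\}.$$
The sets $U_j$ are clopen, and two facts follow from the definition.

- A visit to $U_j$ is at distance at least $r_j$ from every other visit to $U$.
- If $G(x)=\emptyset$, the orbit of $x$ misses every $V_j$. Hence its $\mathcal P_r$-name is periodic for every $r\ge N$.

Let $\Gamma$ be the set of pairs $(x,G)$ such that $G=G(x)$, or $G$ is a coset of $n\mathbb Z$ with $n\ge N$, or $\#G\le1$. We claim that $\Gamma$ is closed. The last two alternatives together form a closed condition, so suppose that $x_i\to x$ and $G(x_i)\to G$. As $U$ is open, $G\supset G(x)$. If $t\in G\setminus G(x)$, then $T^tx_i\in U_{j_i}$ for large $i$, and $j_i\to\infty$ because each $U_j$ is closed. The first fact then forces $G=\{t\}$. This proves the claim.

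Say that $M$ *subdivides* $G$ if $M\supset G$, the blocks of $M$ are as in (A), and $b\in G$ for every block $[a,b)$ longer than $N$. This is a closed invariant relation. If $G$ is unbounded in both directions and has gaps at least $N$, exactly one set $G^*$ subdivides it: each block of $G$ is cut into pieces of length $N$, and the last piece absorbs the remainder. The empty set is subdivided only by cosets of $N\mathbb Z$.

Let $Z$ be the projection to the pairs $(x,M)$ of the compact invariant set
$$\{(x,G,M):(x,G)\in\Gamma,\ M\text{ subdivides }G\}.$$
Then (A) holds, and $M=(n\mathbb Z)^*$ gives (B).

For (D), lift the measure to an invariant measure on the triples. By Poincaré recurrence, $G$ is almost surely empty or unbounded in both directions. Thus $M$ is almost surely periodic or equal to $G(x)^*$. By ergodicity, periodicity of $M$ has probability 0 or 1.

For (C), let $x$ be aperiodic. There are three cases.

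- If $G(x)$ is unbounded in both directions, put $M(x)=G(x)^*$.
- If $G(x)$ has a least element $t$, or failing that a greatest element $t$, put $M(x)=t+N\mathbb Z$.
- If $G(x)=\emptyset$, the $\mathcal P_r$-names of $x$ are periodic. Their minimal periods are unbounded, since $x$ is aperiodic. Take the first $r\geq N$ for which the minimal period $n$ is at least $N$. The starting times of the lexicographically least $n$-word in this name form a coset $G$ of $n\mathbb Z$. Put $M(x)=G^*$.

These rules are Borel and equivariant. ∎

### 3.2 The code

Take $f_k$ and $C$ from Lemma 2.3. By (2.3), Lemma 2.4(a) applies to $f_{k-1}-f_k$ and the partitions $\mathcal P_{k-1},\mathcal P_k$. Let $\delta_k$ be the resulting constant.

Set $N_0=1$. Inductively put $K_k=4N_{k-1}\|f_{k-1}\|$, and choose $N_k\ge2N_{k-1}$ so large that for all $n\ge N_k$ the conclusion of Lemma 2.4(a) holds and
$$\Sigma_nf_k>0,\qquad(n+1)(n\|f_k\|+2)\,2^{K_k+1-\delta_kn}<1.\tag{3.1}$$
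The first inequality holds for large $n$ because $\mu(f_k)>0$ for all $\mu\in\mathcal M$. Any sufficiently fast growing sequence $(N_k)$ will do.

Let $Z_k$ be given by Lemma 3.2 for $N=N_k$, and let
$$X'=\{z=(x,M_1,M_2,\dots):(x,M_k)\in Z_k\text{ for all }k\ge1\}.$$
This is a compact system. By (B), the projection $p:X'\to X$ is onto. Moreover,
$$h(\lambda)=h(p\lambda)\quad\text{for every invariant measure }\lambda\text{ on }X'.\tag{3.2}$$
Indeed, if $\lambda$ is ergodic, (D) shows that each factor $(x,M_1,\dots,M_k)$ is isomorphic to a joining of $p\lambda$ with finitely many periodic orbits. Its entropy is thus $h(p\lambda)$. Letting $k\to\infty$ and using the ergodic decomposition gives (3.2).

The blocks of $M_k$ are called *$k$-blocks* of $z$, and the $0$-blocks are the singletons. Our alphabet is $\Lambda=\{0,1\}^{C+1}$. A point $y\in\Lambda^{\mathbb Z}$ thus has one bit in each *slot* $(t,i)\in\mathbb Z\times\{0,\dots,C\}$. We order the slots lexicographically, and say that $(t,i)$ lies *over* $t$.

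For each $z\in X'$ we fill slots in stages. The set $D_k(z)$ of slots still free after stage $k$ will satisfy
$$D_k(z)\text{ has exactly }\lceil\Sigma_If_k(x)\rceil\text{ slots over each }k\text{-block }I.\tag{3.3}$$

*Stage 0.* Write the indicator of $M_1$ in the slots $(t,0)$. This leaves $C$ free slots over each $t$, as (3.3) requires.

*Stage $k\ge1$.* Consider a $k$-block $I=[t,t+n)$ of $z$. Let $a$ be the number of slots of $D_{k-1}(z)$ over $I$, and let $d=\lceil\Sigma_If_k(x)\rceil$. Attach two triples to $I$:

- its *context*: $n$, the $\mathcal P_{k-1}$-name of $x$ along $I$, and $a$;
- its *record*: the $\mathcal P_k$-name of $x$ along $I$, the set $(M_{k+1}\cap I)-t$, and $d$.

The $(k-1)$-blocks contained in $I$ cover all but at most $4N_{k-1}$ of its points. So (3.3) for $k-1$ gives $a\ge\Sigma_If_{k-1}(x)-K_k$, and hence
$$2^{d-a}\le2^{K_k+1}\,2^{-\Sigma_n(f_{k-1}-f_k)(T^tx)}.\tag{3.4}$$

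Fix a context, and consider all records that occur with it anywhere in $X'$. Group them by their last two entries. Since $n<2N_k\le N_{k+1}$, the set $M_{k+1}\cap I$ has at most one element. Also $0<d<n\|f_k\|+1$. Thus there are at most $(n+1)(n\|f_k\|+2)$ groups.

Within one group, choose for each record a point $T^tx$ realizing it with the given context. These points lie in one atom of $\mathcal P_{k-1}^n$ and in distinct atoms of $\mathcal P_k^n$. By (3.4), Lemma 2.4(a) and (3.1),
$$\sum_{\text{records}}2^{-(a-d)}\le(n+1)(n\|f_k\|+2)\,2^{K_k+1-\delta_kn}<1.$$
In particular $a-d\ge1$ for every record. By Kraft's inequality we can fix, for this context, a prefix-free binary code in which the word of each record has length $a-d$.

Over every $k$-block, write the word of its record in the first $a-d$ free slots. The last $d$ stay free, so (3.3) holds. This completes stage $k$.

Stages $0,\dots,k$ use only $x,M_1,\dots,M_{k+1}$, and they commute with the shift. After stage $k$, the state of a given slot (0, 1 or free) is a locally constant function of $z$. Consequently
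$$W_k=\{(y,z)\in\Lambda^{\mathbb Z}\times X':y\text{ has the bits written for }z\text{ in stages }0,\dots,k\}$$
is a decreasing sequence of closed invariant sets.

**Lemma 3.3.** *If $(y,z)\in W_k$, then $y$ determines the $\mathcal P_k$-name of $x$, the sets $M_1,\dots,M_{k+1}$, and $D_k(z)$.*

*Proof.* This is clear for $k=0$. By the statement for $k-1$, the point $y$ determines the $k$-blocks, their contexts, and the slots of $D_{k-1}(z)$ over them. The bits of $y$ in these slots over a given $k$-block begin with exactly one word of the corresponding prefix-free code. This word identifies the record, and the records contain the remaining information. ∎

Let $Y_0$ be the projection of $W=\bigcap_kW_k$ to $\Lambda^{\mathbb Z}$. It is a subshift. By Lemma 3.3, the compact set $W$ is the graph of a map $\pi_0:Y_0\to X'$, which is therefore continuous. The fiber $\pi_0^{-1}(z)$ consists of all ways of filling the slots of
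$$D(z)=\bigcap_kD_k(z).$$
In particular $\pi_0$ is onto, and $p\pi_0$ is a symbolic extension of $X$.

For aperiodic $x$, choose the markers $M_k$ by (C) and fill $D(z)$ with zeros. This defines a Borel selector.

### 3.3 Entropy of the extension

Let $\Delta_k(z)$ and $\Delta(z)$ be the numbers of slots over $0$ in $D_k(z)$ and $D(z)$. By (3.3),
$$|\Sigma_n\Delta_k(z)-\Sigma_nf_k(x)|\le n/N_k+O(1),$$
where the last term is bounded in terms of $k$ alone. Let $\lambda$ be an invariant measure on $X'$ with $p\lambda=\mu$. Integrating, dividing by $n$ and letting $n\to\infty$, we get $|\lambda(\Delta_k)-\mu(f_k)|\le1/N_k$. Since $\Delta_k$ decreases to $\Delta$, (2.4) gives
$$\lambda(\Delta)=E(\mu)-h(\mu).\tag{3.5}$$

Let $\nu$ be an invariant measure on $Y_0$ over $\lambda$. The Abramov–Rokhlin formula reads
$$h(\nu)=h(\lambda)+\lim_n\tfrac1nH_\nu\big(y_0\dots y_{n-1}\,\big|\,z\big).$$
Given $z$, the word $y_0\dots y_{n-1}$ has $2^{\Sigma_n\Delta(z)}$ possible values. So (3.2) and (3.5) give
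$$h(\nu)\le h(\mu)+\lambda(\Delta)=E(\mu).$$
Equality holds when $D(z)$ is filled with independent fair bits. Every $\mu$ has an invariant lift $\lambda$, and hence $h^{p\pi_0}=E$.

It remains to treat the last assertion of Theorem 3.1. If $X$ has no periodic points, cover it by finitely many clopen sets $V_j$ with $V_j\cap T^tV_j=\emptyset$ for $0<|t|<N$. Define $U$ and $G(x)$ as in Lemma 3.2, with all $r_j=N$. Now $U$ is clopen, and every integer is at distance less than $N$ from $G(x)$. So the graph of $x\mapsto G(x)$ is closed and satisfies (A), (C) and (D).

Use these graphs as the sets $Z_k$. Property (B) served only to make $p$ onto, and now $p$ is a conjugacy. Join two lifts of $\mu$ relatively independently over $X$. Almost surely, the two sequences can differ at $0$ only when $\Delta\ge1$. By (3.5), this has probability at most $E(\mu)-h(\mu)$. Theorem 3.1 is proved. ∎

## 4 Adding the selected periodic orbits

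The next theorem gives the implication (2)$\Rightarrow$(1) of Theorem 1.2. For a selected point we stop the code after finitely many stages, and use the free slots to say which point it is.

**Theorem 4.1.** *Let $E\ge h+u_1$ be an affine superenvelope. There is a symbolic extension $\pi$ with $h^\pi=E$ and with a Borel selector defined on $\mathsf{Per}^*$ and at all aperiodic points.*

*Proof.* By (2.2), each $f_k$ satisfies the hypothesis of Lemma 2.4(b). So we may carry out the construction of Section 3.2 with $N_{k+1}$ so large, for each $k\ge0$, that
$$\sum_{x\in A}2^{-\Sigma_nf_k(x)}\le1\tag{4.1}$$
whenever $n\ge N_{k+1}$ and $A\subset\mathsf{Per}^*_n$ lies in one atom of $\mathcal P_k^n$.

*The periodic codes.* Fix $n\ge N_1$, and let $k=k(n)$ be given by $N_{k+1}\le n<N_{k+2}$. Let $R_n$ contain one point from each orbit in $\mathsf{Per}^*_n$.

By (B), each $x\in R_n$ has a lift $z_x\in X'$ in which $M_1,\dots,M_{k+1}$ are $n$-periodic and contain $0$. The outcome of stages $0,\dots,k$ for $z_x$ is then $n$-periodic. The interval $[0,n)$ is a union of $k$-blocks. By (3.3), the number $a(x)$ of slots of $D_k(z_x)$ over $[0,n)$ is at least $\Sigma_nf_k(x)$.

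By (4.1), at most $2^a$ points of $R_n$ have a given $\mathcal P_k$-name and a given value $a(x)=a$. Assign to these points distinct binary words of length $a$. Write the word of $x$ in the free slots over every interval $[0,n)+in$, $i\in\mathbb Z$. We obtain an $n$-periodic sequence $y_x$ with $(y_x,z_x)\in W_k$.

By Lemma 3.3, $y_x$ determines the $\mathcal P_k$-name of $x$ and the set $D_k(z_x)$. It thus determines $a(x)$ and the assigned word. Hence $x\mapsto y_x$ is injective on $R_n$.

Now add a row marking the period, and define
$$\psi(T^tx)=S^t(y_x,\mathbf 1_{n\mathbb Z})\qquad(x\in R_n,\ t\in\mathbb Z).$$
This is a well-defined equivariant map on $P=\bigcup_{n\ge N_1}\mathsf{Per}^*_n$. It is injective, because the new row determines $n$ and $t\bmod n$.

*The extension.* Let $\Omega\subset\{0,1\}^{\mathbb Z}$ be the set of sequences with at most one 1. Form the disjoint union
$$Y=(Y_0\times\Omega)\cup\psi(P).$$
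Put $\pi(y,\omega)=p\pi_0(y)$ on the first part and $\pi=\psi^{-1}$ on the second. We show that the graph of $\pi$ is compact, so that $Y$ is a subshift and $\pi$ is continuous.

The graph over $Y_0\times\Omega$ is compact. So let $x_i\in P$ have periods $n_i$, and suppose that $x_i\to x$ and $\psi(x_i)=(y^{(i)},\omega^{(i)})\to(y,\omega)$. If $(n_i)$ has a bounded subsequence, then $(x_i)$ has a constant subsequence, and the limit lies on the graph.

Otherwise $\omega\in\Omega$ and $k(n_i)\to\infty$. By construction, $(y^{(i)},z_i)\in W_{k(n_i)}$ for some $z_i\in p^{-1}(x_i)$. Let $z$ be a limit point of $(z_i)$. The sets $W_k$ are closed and decreasing, so $(y,z)\in W$. Thus $y\in Y_0$ and $\pi(y,\omega)=p(z)=x$, as required.

Only finitely many selected orbits have period less than $N_1$. Adjoin a copy of each to $Y$, written with new symbols, and extend $\pi$ and $\psi$ in the obvious way. On the aperiodic points use the selector of Section 3.2, with zeros in the new row. Since $\mathsf{Per}^*$ is countable, the combined selector is Borel.

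*The entropy.* The subsystem $Y_0\times\{\mathbf 0\}$ shows that $h^\pi\ge E$. By Poincaré recurrence, no invariant measure charges the set where the new row has exactly one 1. So every invariant measure on $Y$ has the form $\nu=s\nu_0+(1-s)\nu_1$, where $\nu_0$ is carried by $Y_0\times\{\mathbf 0\}$ and $\nu_1$ by countably many periodic orbits. As $E$ is affine and nonnegative,
$$h(\nu)=s\,h(\nu_0)\le sE(\pi\nu_0)\le E(\pi\nu).$$
Hence $h^\pi=E$. ∎

## 5 The period tail structure as a lower bound

The following statement completes the proof of Theorem 1.2.

**Theorem 5.1.** *For every symbolic extension $\pi:(Y,S)\to(X,T)$, the function $h^\pi$ is an affine superenvelope. If there is a selector $\psi$ on $\mathsf{Per}^*$, then $h^\pi\ge h+u_1$.*

*Proof.* Let $\mathcal Q$ be the zero-coordinate partition of $Y$, and identify $\mathcal P_j$ with $\pi^{-1}\mathcal P_j$. Since $\mathcal Q$ generates, (2.1) gives
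$$h(\nu)-h_j(\pi\nu)=\inf_m\tfrac1mH_\nu(\mathcal Q^m|\mathcal P_j^m).\tag{5.1}$$
This is a bounded, nonnegative, upper semicontinuous function of $\nu$. Its maximum over the fibers of the continuous surjection $\pi:\mathcal M_S(Y)\to\mathcal M$ has the same properties, and it equals $h^\pi-h_j$.

The function $h^\pi$ is concave because entropy is affine. For convexity, let $\pi\nu=\mu=s\mu_1+(1-s)\mu_2$ with $0<s<1$. The densities $d\mu_i/d\mu$ are invariant. So $\nu_i=\big(\frac{d\mu_i}{d\mu}\circ\pi\big)\nu$ is an invariant lift of $\mu_i$, and $\nu=s\nu_1+(1-s)\nu_2$. Hence $h(\nu)\le sh^\pi(\mu_1)+(1-s)h^\pi(\mu_2)$. This proves the first assertion.

Now suppose that $\psi$ exists. It maps $\mathsf{Per}^*_n$ injectively into the fixed points of $S^n$, so $\mathfrak P_k\le\log\#\mathcal Q$. Fix $\mu\in\mathcal M$. By the definition of $u_1$, there are $\mu_k\to\mu$ with $\liminf_k\mathfrak P_k(\mu_k)\ge u_1(\mu)$.

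The set $B_k=\{x:\mathfrak P_k(x)>0\}$ is countable and invariant. Let $q_k$ be the least period in $B_k$, with $q_k=\infty$ if $B_k$ is empty. Then $q_k\to\infty$, because each finite set $\mathsf{Per}^*_n$ is eventually separated by $\mathcal P_k$.

For $x\in B_k$ of period $n$, let $A$ be the set of points of $\mathsf{Per}_n^*$ with the same $\mathcal P_k$-name as $x$. Let $\rho$ be the uniform measure on $\psi(A)$, and let $\nu_{k,x}=\frac1n\sum_{t=0}^{n-1}S^t\rho$. This measure is invariant. For $j\le k$, the points of $\psi(A)$ lie in one atom of $\mathcal P_j^n$ and in distinct atoms of $\mathcal Q^n$. So $H_\rho(\mathcal Q^n|\mathcal P_j^n)=n\mathfrak P_k(x)$, and Lemma 2.1 gives
$$\tfrac1mH_{\nu_{k,x}}(\mathcal Q^m|\mathcal P_j^m)\ge\mathfrak P_k(x)-\tfrac{2m}{q_k}\log\#\mathcal Q.\tag{5.2}$$

Define the invariant probability measure
$$\nu_k=\sum_{x\in B_k}\mu_k(\{x\})\,\nu_{k,x}+\nu_k',$$
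where $\nu'_k$ is any invariant lift of the restriction of $\mu_k$ to $X\setminus B_k$. The measure $\pi\nu_{k,x}$ agrees on the atoms of $\mathcal P_k$ with the uniform measure on the orbit of $x$. Hence $\pi\nu_k$ agrees with $\mu_k$ on these atoms, and so $\pi\nu_k\to\mu$. By concavity and (5.2),
$$\tfrac1mH_{\nu_k}(\mathcal Q^m|\mathcal P_j^m)\ge\mathfrak P_k(\mu_k)-\tfrac{2m}{q_k}\log\#\mathcal Q\qquad(j\le k).$$

Any limit point $\nu$ of $(\nu_k)$ is therefore a lift of $\mu$ with $\frac1mH_\nu(\mathcal Q^m|\mathcal P_j^m)\ge u_1(\mu)$ for all $m$ and $j$. By (5.1), $h^\pi(\mu)\ge h_j(\mu)+u_1(\mu)$. Let $j\to\infty$. ∎

## 6 Final remarks

Theorems 3.1 and 5.1 contain the zero-dimensional case of the theorem of [BD]: the extension entropy functions of symbolic extensions are exactly the affine superenvelopes.

We also recover the existence criterion for uniform generators that follows from [BuD], with a Borel partition. Let $\mathsf{Per}_n$ denote the set of all points of minimal period $n$.

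**Corollary 6.1.** *A zero-dimensional system has a Borel uniform generator if and only if it has a symbolic extension and $c=\sup_n\frac1n\log\max\{1,\#\mathsf{Per}_n\}$ is finite.*

*Proof.* Assume the two conditions, and select all periodic points. Then $u_1\le c$. If $E$ is the entropy function of a symbolic extension, Theorem 4.1 applies to $E+c$ and gives an extension $\pi$ with a Borel selector $\psi$ defined on all of $X$. The partition $\psi^{-1}\mathcal Q$ is a uniform generator, by uniform continuity of $\pi$.

Conversely, the names of a uniform generator separate points, so $c<\infty$. Their closure is a subshift, and it factors onto $X$ because the cylinders shrink uniformly [BuD, Theorem 1.2]. ∎

We have made no attempt to minimize the alphabet. That question is discussed in [BuD, Section 6].
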